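\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sst}{\subseteq}

\begin{document}

\title[Globalization over arbitrary algebras]{Globalization of the Alvares-Alves-Redondo cohomology over arbitrary algebras}
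\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Dokuchaev, M. Khrypchenko and J. J. Sim\'on proved that the restriction map $H^n(G,\M(\B))\to H^n_{par}(G,\A)$ is an isomorphism for every unital partial action of a group $G$ on a product of blocks $\A$, with enveloping algebra $\B$. We characterize the unital algebras $\A$ for which this conclusion holds. The criterion, which we call the Cousin property, is a compactness condition on linear systems over $\A$, and it has an exact form for each infinite bound on $|G|$. It is equivalent to the existence of globalizations in any one degree $n\ge1$, and also to their uniqueness in any one degree $n\ge2$. It holds whenever the Pierce sheaf of $\A$ is flabby, and flabbiness is in turn equivalent to a stronger theorem, in which the globalization is prescribed on a subgroup. We show that the two conditions differ, that the Cousin property is not preserved by finite direct products, and that for an explicit commutative ring it is independent of ZFC.
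\end{abstract}

\maketitle

\section*{Introduction}

Every unital partial action of a group $G$ on an algebra $\A$ is the restriction of a global action on a larger algebra $\B$, called its enveloping action \cite{DE}. One would like cocycles to be globalized together with the action. Dokuchaev, Exel and Sim\'on \cite{DES} achieved this for twisted partial actions. Dokuchaev, Khrypchenko and Sim\'on did so in \cite{DKS1} for the partial cohomology of \cite{DK}, and in \cite{DKS2} for the cohomology $H^n_{par}$ of Alvares, Alves and Redondo \cite{AAR}. The main theorem of \cite{DKS2} says that the restriction map
\[
\rho^n:H^n(G,\M(\B))\to H^n_{par}(G,\A)
\]
is an isomorphism for all $n$, where $\M(\B)$ is the multiplier algebra. In these three results $\A$ is a product of blocks, that is, of indecomposable rings, and the proofs depend on the orbits and stabilizers of the blocks.

The closest later work is by Jerez \cite{J}. For an arbitrary module over the partial group algebra he constructed a spectral sequence from ordinary to partial cohomology, and proved that it collapses when $G$ is countable. Thus partial cohomology reduces to ordinary cohomology under a hypothesis on the algebra or under a hypothesis on the group. Obstructions are to be expected in general, since totally disconnected locally compact spaces can have higher sheaf cohomology \cite{W,Ao}.

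In this paper we find the exact hypothesis on the algebra. We consider certain systems of linear equations $\phi_{ij}(b_j)-e_{ij}b_i=c_{ij}$ over $\A$, modelled on the additive Cousin problem. We say that $\A$ has the \emph{$\kappa$-Cousin property} if every such system with at most $\kappa$ unknowns is solvable as soon as its finite subsystems are. Our main result, Theorem~\ref{main}, applies to every unital algebra $\A$ and every infinite cardinal $\kappa$. It states that all $\rho^n$ are isomorphisms, for all unital partial actions on $\A$ of groups of cardinality at most $\kappa$, if and only if $\A$ has this property. Moreover, surjectivity in a single degree $n\ge1$ for all these actions implies the whole conclusion, and so does injectivity in a single degree $n\ge2$.

After fixing notation in Section~\ref{sec:prelim}, we study Cousin systems in Section~\ref{sec:cousin}. They are solvable if $\A$ is \emph{flabby}, which means that compatible elements of ideals generated by central idempotents can always be glued. Products of blocks and self-injective rings are flabby. Section~\ref{sec:glob} contains the proof of the main theorem. Its Corollary~\ref{suff} contains both the theorem of \cite{DKS2} and the case of countable groups, the latter being essentially due to Jerez. Corollary~\ref{small} shows that for countable algebras and for normed algebras the hypothesis of \cite{DKS2} is necessary. In Theorem~\ref{relative} we prove that globalizations can always be extended from a subgroup to the whole group if and only if $\A$ is flabby. This strengthens the conclusion of \cite{DKS2} even for products of blocks.

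One might expect flabbiness to be necessary for the isomorphism as well. In Section~\ref{sec:examples} we disprove this. Theorem~\ref{examples} gives two algebras, neither of them flabby, each of which satisfies the isomorphism theorem for all groups, while their direct product does not. It also shows that the first failure can occur at any prescribed uncountable successor cardinal $|G|$, and it exhibits a commutative ring for which the isomorphism theorem is independent of ZFC.

The positive results adapt standard arguments on flabby sheaves and \v Cech complexes \cite{Go,W}. Lemma~\ref{realize} is a variant of the usual construction of partial actions of free groups by reduced words \cite{E}. The results on almost disjoint families used in Section~\ref{sec:examples} are quoted from \cite{Ba,HJS,HJSS,Ko}.

\section{Preliminaries}\label{sec:prelim}

Algebras are taken over a commutative unital ring $K$. Throughout, $\A$ is a unital algebra and $\kappa$ is an infinite cardinal.

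Let $(e_i)_{i\in I}$ be central idempotents of an algebra $R$. A family of elements $a_i\in e_iR$ is \emph{compatible} if $e_ja_i=e_ia_j$ for all $i,j$. An element $a\in R$ \emph{glues} it if $e_ia=a_i$ for all $i$. A finite compatible family $a_1,\dots,a_n$ is glued by a unique element of $\sum e_iR$, namely $\sum_ia_i\prod_{j<i}(1-e_j)$. By uniqueness, a compatible family can be glued whenever the ideal $\sum e_iR$ is generated by finitely many of the $e_i$.

Denote by $\I(\A)$ the set of algebra isomorphisms $\phi:f\A\to e\A$, where $e,f$ are central idempotents. It is an inverse monoid of partial bijections, ordered by restriction. \emph{We always extend $\phi$ to $\A$ by $\phi(a)=\phi(fa)$.} Then $e=\phi(1)$, the product is the composition of the extended maps, and $\phi\le\psi$ means that $\phi(a)=\phi(1)\psi(a)$ for all $a$. We write $\id_e$ for the identity map of $e\A$, and $0=\id_0$.

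A map $\theta$ from a group $G$ to an inverse monoid is a \emph{premorphism} if
\[
\theta(1)=1,\qquad \theta(g^{-1})=\theta(g)^{-1},\qquad \theta(g)\theta(h)\le\theta(gh)
\]
(see \cite{KL}). A \emph{unital partial action} of $G$ on $\A$ is a premorphism $\af:G\to\I(\A)$. We put $1_g=\af_g(1)$, so that $\af_g(1_h)=1_g1_{gh}$. The rule $[g]\cdot a=\af_g(a)$ makes $\A$ a module over the partial group algebra. By \cite[Section 2.3]{DKS2}, the groups $H^n_{par}(G,\A)$ are computed by the following complex. The group $C^n_{par}(G,\A)$ consists of the maps $w:G^n\to\A$ such that
\[
w(g_1,\dots,g_n)\in1_{(g_1,\dots,g_n)}\A,\qquad 1_{(g_1,\dots,g_n)}=1_{g_1}1_{g_1g_2}\cdots1_{g_1\cdots g_n},
\]
and
\begin{align*}
(\dl w)(g_1,\dots,g_{n+1})&=\af_{g_1}(w(g_2,\dots,g_{n+1}))\\
&\quad+\sum_{i=1}^n(-1)^i1_{g_1\cdots g_i}w(g_1,\dots,g_ig_{i+1},\dots,g_{n+1})\\
&\quad+(-1)^{n+1}1_{g_1\cdots g_{n+1}}w(g_1,\dots,g_n).
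\end{align*}
In particular, the partial $1$-cocycle identity is
\begin{equation}\label{1-cocycle}
1_gw(gh)=\af_g(w(h))+1_{gh}w(g).
\end{equation}

Let $(\B,\bt)$ be the enveloping action of $\af$, which exists and is unique \cite[Theorem 4.5]{DE}. We regard $\A$ as an ideal of $\B$. The elements $p_g=\bt_g(1_\A)$ are central idempotents of $\B$, and
\[
\B=\sum_{g\in G}p_g\B,\qquad 1_g=p_1p_g,\qquad \af_g(a)=p_1\bt_g(a)\quad(a\in\A).
\]
The multiplier algebra $\M=\M(\B)$ contains $\B$ as an ideal, and the $p_g$ are central in it. The map $m\mapsto(p_gm)_{g\in G}$ identifies $\M$ with the algebra of compatible families $b_g\in p_g\B$. Indeed, such a family acts on $p_g\B$ as multiplication by $b_g$, and these actions define a multiplier because finite subfamilies can be glued. The action $\bt$ extends to $\M$, where we write it as $g\cdot m$.

The \emph{restriction} $\rho:C^n(G,\M)\to C^n_{par}(G,\A)$ is given by
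\[
\rho(u)(g_1,\dots,g_n)=1_{(g_1,\dots,g_n)}u(g_1,\dots,g_n),
\]
where the idempotent is $1_\A$ if $n=0$. It is a surjective map of complexes, and $\rho^n$ denotes the induced map on $H^n$. A \emph{globalization} of $w\in Z^n_{par}(G,\A)$ is a cocycle $u\in Z^n(G,\M)$ with $\rho(u)=w$. Since every partial coboundary is the restriction of a coboundary, $\rho^n$ is surjective if and only if every partial $n$-cocycle has a globalization. For the same reason, $\rho^n$ is injective if and only if any two globalizations of a partial $n$-cocycle are cohomologous.

We shall also use homogeneous cochains. For $z=(z_0,\dots,z_n)\in G^{n+1}$ put $p_z=p_{z_0}\cdots p_{z_n}$. Evaluation at $(1,g_1,g_1g_2,\dots,g_1\cdots g_n)$ identifies the equivariant maps $f:G^{n+1}\to\M$ with $C^n(G,\M)$. Those satisfying $f(z)\in p_z\B$ correspond to $C^n_{par}(G,\A)$. In these terms $\rho(f)(z)=p_zf(z)$, and the partial coboundary is
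\[
(\dl f)(z)=p_z\sum_k(-1)^kf(z_0,\dots,\widehat{z_k},\dots,z_{n+1}).
\]

\section{Cousin systems}\label{sec:cousin}

\subsection{The Cousin property}

\begin{defn}
A \emph{Cousin system} over $\A$, indexed by a non-empty set $I$, consists of $\phi_{ij}\in\I(\A)$ and $c_{ij}\in e_{ij}\A$, where $i,j\in I$ and $e_{ij}=\phi_{ij}(1)$, such that
\begin{gather}
\phi_{ii}=\id_1,\qquad\phi_{ij}(\phi_{jk}(a))=e_{ij}\phi_{ik}(a),\label{C1}\\
\phi_{ij}(c_{jk})=e_{ij}c_{ik}-e_{ik}c_{ij}\label{C2}
\end{gather}
for all $i,j,k\in I$ and $a\in\A$. A \emph{solution} is a family $(b_i)_{i\in I}$ in $\A$ with
\begin{equation}\label{solution}
\phi_{ij}(b_j)-e_{ij}b_i=c_{ij}\qquad(i,j\in I).
\end{equation}
The algebra $\A$ has the \emph{$\kappa$-Cousin property} if every Cousin system with $|I|\le\kappa$ has a solution. It has the \emph{Cousin property} if this holds for every $\kappa$.
\end{defn}

Taking repeated indices in \eqref{C1} and \eqref{C2}, we obtain
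\begin{equation}\label{symm}
\phi_{ji}=\phi_{ij}^{-1},\qquad c_{ii}=0,\qquad\phi_{ij}(c_{ji})=-c_{ij}.
\end{equation}
When defining a system we therefore specify $\phi_{ij}$ and $c_{ij}$ only for $i\ne j$. Note that \eqref{C1} is automatic if $i=j$ or $j=k$.

\begin{lem}\label{step}
Let $(b_j)_{j\in J}$ be a solution of the subsystem indexed by $J\sst I$, and let $i\in I\setminus J$. Then the elements $a_j=\phi_{ij}(b_j)-c_{ij}\in e_{ij}\A$, $j\in J$, are compatible. Any $b_i$ which glues them extends the solution to $J\cup\{i\}$.
\end{lem}
\begin{proof}
For $j,k\in J$ we have, by \eqref{C1} and \eqref{C2},
\[
e_{ij}a_k-e_{ik}a_j=\phi_{ij}\big(\phi_{jk}(b_k)-e_{jk}b_j\big)-\phi_{ij}(c_{jk})=0.
\]
The equality $e_{ij}b_i=a_j$ is \eqref{solution} for $(i,j)$. Applying $\phi_{ji}$ and using \eqref{symm}, we get \eqref{solution} for $(j,i)$.
\end{proof}

\begin{rem}\label{finite}
Given \eqref{C1}, condition \eqref{C2} says exactly that every finite subsystem of \eqref{solution} is solvable. It is sufficient by Lemma~\ref{step}, and substituting \eqref{solution} into \eqref{C2} shows that it is necessary.
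\end{rem}

\subsection{Flabby algebras}

\begin{defn}
The algebra $\A$ is \emph{$\kappa$-flabby} if every compatible family in $\A$ with fewer than $\kappa$ members can be glued. It is \emph{flabby} if every compatible family can be glued.
\end{defn}

The latter means that the Pierce sheaf \cite{P} of $\A$ is flabby. Every algebra is $\aleph_0$-flabby. Blocks are flabby, and direct products preserve $\kappa$-flabbiness, so products of blocks are flabby. Right self-injective rings are flabby, because a compatible family defines a homomorphism of right modules $\sum e_i\A\to\A$, $e_i\mapsto a_i$, which extends to $\A$. A flabby ring need not have any blocks, as an atomless complete Boolean ring shows.

\begin{prop}\label{flabby-cousin}
Every $\kappa$-flabby algebra has the $\kappa$-Cousin property.
\end{prop}
\begin{proof}
Well-order $I$ so that each element has fewer than $\kappa$ predecessors, and apply Lemma~\ref{step} recursively.
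\end{proof}

A counting argument on the branches of a tree, of a kind familiar in set-theoretic topology, gives a partial converse.

\begin{prop}\label{cousin-countable}
Every algebra with the Cousin property is $\aleph_1$-flabby.
\end{prop}
\begin{proof}
Let $a_n\in e_n\A$, $n<\omega$, be compatible. Gluing finite subfamilies, we may assume that $e_0\A\sst e_1\A\sst\cdots$. Choose a strong limit cardinal $\mu>|\A|$ of countable cofinality, and let $I$ be the set of all maps $\omega\to\mu$. Then $|I|=2^\mu$.

Fix $\chi:I\to\{0,1\}$. For distinct $i,j\in I$ let $d$ be the first place where they differ, and put
\[
\phi_{ij}=\id_{e_d},\qquad c_{ij}=(\chi(j)-\chi(i))a_d.
\]
Then $e_{ij}e_{jk}=e_{ij}e_{ik}$, so \eqref{C1} holds. A finite subsystem is solved by $b_i=\chi(i)a_n$ with $n$ large. Hence the whole system has a solution $(b^\chi_i)$.

By \eqref{solution}, the element $e_nb_i^\chi-\chi(i)a_n$ depends only on the initial segment $(i(0),\dots,i(n-1))$ of $i$. This defines a map $h_\chi:\mu^{<\omega}\to\A$. There are at most $2^\mu$ such maps, whereas there are $2^{2^\mu}$ functions $\chi$. So $h_\chi=h_{\chi'}$ for some $\chi\ne\chi'$, say with $\chi(i)=1$ and $\chi'(i)=0$. Then $e_n(b_i^\chi-b_i^{\chi'})=a_n$ for all $n$.
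\end{proof}

\subsection{Vanishing of the \v Cech cohomology}

Let $\Lambda$ be a commutative unital ring, $M$ a $\Lambda$-module and $Q=(q_i)_{i\in I}$ a family of idempotents of $\Lambda$. The \v Cech complex $\check C^\bullet(Q,M)$ consists, in degree $n$, of the maps $c$ on $I^{n+1}$ with $c(i_0,\dots,i_n)\in q_{i_0}\cdots q_{i_n}M$. Its differential is
\[
(dc)(i_0,\dots,i_{n+1})=q_{i_0}\cdots q_{i_{n+1}}\sum_k(-1)^kc(i_0,\dots,\widehat{i_k},\dots,i_{n+1}).
\]
Its $0$-cocycles are the compatible families in $M$. A $1$-cocycle satisfies $c(i,i)=0$ and $c(j,i)=-c(i,j)$.

\begin{lem}\label{one-all}
Let $L$ be a set of idempotents of $\Lambda$ which is closed under multiplication. If $\check H^1(Q,M)=0$ for every subset $Q\sst L$, then $\check H^n(Q,M)=0$ for all $n\ge1$ and all families $Q$ in $L$.
\end{lem}
\begin{proof}
Put $J_Q=\sum q_i\Lambda$. The modules $\bigoplus q_{i_0}\cdots q_{i_n}\Lambda$, with the alternating sums of inclusions as differentials, form a projective resolution of $J_Q$. Indeed, after localization at a prime each $q_i$ becomes $0$ or $1$, and the augmented complex becomes zero or the augmented chain complex of a full simplex. Therefore
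\[
\check H^n(Q,M)=\Ext^n_\Lambda(J_Q,M).
\]
In particular, repetitions in $Q$ do not matter.

Take an exact sequence $0\to M\to E\to N\to0$ with $E$ injective. Then $\check H^{n+1}(Q,M)\cong\check H^n(Q,N)$ for $n\ge1$. By induction on $n$, it suffices to show that $N$ satisfies the hypothesis of the lemma.

Since $\Ext^1_\Lambda(J_Q,M)=0$, each homomorphism $J_Q\to N$ lifts to $E$, and hence extends to $\Lambda$. Thus every compatible family in $N$ whose idempotents lie in $L$ can be glued. Now let $c\in\check C^1(Q,N)$ be a cocycle, and well-order $I$. Suppose that we have $b(i)\in q_iN$, for $i<k$, with $q_iq_j(b(j)-b(i))=c(i,j)$. The elements $m_i=c(i,k)+q_kb(i)\in q_iq_kN$, $i<k$, are compatible, because
\[
q_iq_jq_k(m_j-m_i)=(dc)(i,j,k)=0.
\]
If $m$ glues them, put $b(k)=q_km$. This recursion yields $c=db$.
\end{proof}

We apply this to an enveloping algebra $\B$, viewed as a module over the center of $\M$.

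\begin{lem}\label{acyclic}
Suppose that $\A$ has the $\kappa$-Cousin property and $|G|\le\kappa$. Then, for every unital partial action of $G$ on $\A$, we have $\check H^n((p_g)_{g\in G},\B)=0$ for all $n\ge1$.
\end{lem}
\begin{proof}
Let $L$ be the set of non-empty finite products of the $p_g$, so that $|L|\le\kappa$. Let $Q=\{q_i\}_{i\in I}$ be a subset of $L$ and $c\in\check C^1(Q,\B)$ a cocycle. Choose $g_i\in G$ with $q_i\in p_{g_i}\B$, and write $\gamma_i=\bt_{g_i}$. For $i\ne j$ put
\[
\phi_{ij}(a)=\gamma_i^{-1}(q_iq_j\gamma_j(a)),\qquad c_{ij}=\gamma_i^{-1}(c(i,j)).
\]
For $i\ne j\ne k$ both sides of the second equality in \eqref{C1} are $\gamma_i^{-1}(q_iq_jq_k\gamma_k(a))$. Applying $\gamma_i$ turns \eqref{C2} into $(dc)(i,j,k)=0$. So we have a Cousin system. If $(b_i)$ is a solution, then $b(i)=q_i\gamma_i(b_i)$ satisfies $db=c$. It remains to apply Lemma~\ref{one-all}.
\end{proof}

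\section{Globalization}\label{sec:glob}

\subsection{From the \v Cech complex to globalization}

\begin{prop}\label{comparison}
For every unital partial action, $\rho^0$ is bijective and $\rho^1$ is injective. If $\check H^n((p_g)_{g\in G},\B)=0$ for all $n\ge1$, then all $\rho^n$ are isomorphisms.
\end{prop}
\begin{proof}
We use homogeneous cochains. Let $D^{r,s}$ be the group of equivariant maps $f:G^{r+1}\times G^{s+1}\to\B$ with $f(x;y)\in p_y\B$. Let $d'$ be the usual alternating sum in $x$ and $d''$ the \v Cech differential in $y$. Let $T$ be the total complex, with differential $d'+(-1)^rd''$. There are injective maps of complexes
\begin{align*}
\iota'&:C^\bullet(G,\M)\to T,&(\iota'f)(x;y_0)&=p_{y_0}f(x),\\
\iota''&:C^\bullet_{par}(G,\A)\to T,&(\iota''f)(x_0;y)&=f(y).
\end{align*}
The augmented complex $0\to C^s_{par}(G,\A)\to D^{0,s}\to D^{1,s}\to\cdots$ has a contracting homotopy, which sends $f$ to the map
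\[
(x_0,\dots,x_{r-1};y)\mapsto f(y_0,x_0,\dots,x_{r-1};y).
\]
Hence $\iota''$ is a quasi-isomorphism.

Setting $x_0=1$ identifies $0\to C^r(G,\M)\to D^{r,0}\to D^{r,1}\to\cdots$ with a product of copies of
\[
0\to\M\to\check C^0((p_g),\B)\to\check C^1((p_g),\B)\to\cdots.
\]
This is always exact at $\M$ and at $\check C^0$. Thus the cokernel of $\iota'$ has $H^0=0$, so that $\iota'$ is bijective on $H^0$ and injective on $H^1$. Under the vanishing hypothesis the sequence is exact everywhere, and $\iota'$ is a quasi-isomorphism.

Finally, define $\Phi:T\to C^\bullet_{par}(G,\A)$ on $D^{r,s}$ by the Alexander--Whitney formula
\[
(\Phi f)(z_0,\dots,z_{r+s})=p_zf(z_0,\dots,z_r;z_r,\dots,z_{r+s}).
\]
The last term of $\Phi d'f$ cancels the first term of $(-1)^r\Phi d''f$, and the remaining terms add up to $\dl\Phi f$. So $\Phi$ is a map of complexes. Since $\Phi\iota''$ is the identity, $\Phi$ is a quasi-isomorphism. The assertions follow from $\Phi\iota'=\rho$.
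\end{proof}

\subsection{From Cousin systems to partial actions}

Given a set $I$, let $F$ be the free group with basis $\{y_i\}_{i\in I}$, and put $x_{ij}=y_i^{-1}y_j$. We call a product $x_{i_1j_1}\cdots x_{i_mj_m}$, $m\ge0$, a \emph{normal form} if $i_r\ne j_r$ and $j_r\ne i_{r+1}$ for all $r$. It is then a reduced word in the $y_i$, so an element of $F$ has at most one normal form. Any product of the $x_{ij}$ can be brought to normal form by replacing $x_{ij}x_{jk}$ with $x_{ik}$ and deleting $x_{ii}$.

\begin{lem}\label{realize}
For every Cousin system indexed by $I$ there are a unital partial action $\af$ of $F$ on $\A$ and a cocycle $w\in Z^1_{par}(F,\A)$ with the following properties.
\begin{enumerate}
\item $\af_{x_{ij}}=\phi_{ij}$ and $w(x_{ij})=c_{ij}$.
\item If $g$ has normal form $x_{i_1j_1}\cdots x_{i_mj_m}$, then $\af_g=\phi_{i_1j_1}\cdots\phi_{i_mj_m}$. If $g$ has no normal form, then $\af_g=0$.
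\item Let $J\sst I$. A partial $1$-cocycle which vanishes at $x_{ij}$ for all $i,j\in J$ vanishes on the subgroup generated by $\{y_j\}_{j\in J}$.
\item If $v\in Z^1(F,\M)$ and $b_i=-p_1v(y_i^{-1})$, then $\rho(v)(x_{ij})=\phi_{ij}(b_j)-e_{ij}b_i$.
\end{enumerate}
In particular, if $w$ has a globalization, then the system has a solution.
\end{lem}
\begin{proof}
Let $\J(\A)$ be the set of pairs $(\phi,c)$, where $\phi:f\A\to e\A$ belongs to $\I(\A)$ and $c\in e\A$. Identify such a pair with the bijection
\[
f\A\times f\A\to e\A\times e\A,\qquad(a,b)\mapsto(\phi(a)+c\phi(b),\phi(b)).
\]
Then $\J(\A)$ is an inverse monoid of partial bijections, in which
\[
(\phi,c)(\psi,d)=(\phi\psi,\ \phi\psi(1)c+\phi(d)),\qquad(\phi,c)^{-1}=(\phi^{-1},-\phi^{-1}(c)).
\]
Moreover, $(\phi,c)\le(\psi,d)$ if and only if $\phi\le\psi$ and $c=\phi(1)d$. Thus, for a partial action $\af$, identity \eqref{1-cocycle} is equivalent to
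\begin{equation}\label{affine}
(\af_g,w(g))(\af_h,w(h))\le(\af_{gh},w(gh)).
\end{equation}

By \eqref{C1}, \eqref{C2} and \eqref{symm}, the elements $\theta_{ij}=(\phi_{ij},c_{ij})$ satisfy
\[
\theta_{ii}=1,\qquad\theta_{ji}=\theta_{ij}^{-1},\qquad\theta_{ij}\theta_{jk}\le\theta_{ik}.
\]
Put $\theta(g)=\theta_{i_1j_1}\cdots\theta_{i_mj_m}$ if $g$ has normal form $x_{i_1j_1}\cdots x_{i_mj_m}$, and $\theta(g)=(0,0)$ if it has none. Each step in the reduction of a word to normal form can only increase the corresponding product of the $\theta_{ij}$. Hence $\theta$ is a premorphism. Writing $\theta(g)=(\af_g,w(g))$, we obtain a partial action and a cocycle which satisfy (i) and (ii).

Let $w'$ be a cocycle as in (iii), and let $g$ lie in the given subgroup. If $g$ has no normal form, then $1_g=0$ and $w'(g)=0$. Otherwise its normal form involves only indices from $J$. Then (ii) and \eqref{affine} give $(\af_g,0)\le(\af_g,w'(g))$, whence $w'(g)=0$.

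For (iv), the equality $y_i^{-1}=x_{ij}y_j^{-1}$ gives $v(x_{ij})=v(y_i^{-1})-x_{ij}\cdot v(y_j^{-1})$. It remains to multiply by $e_{ij}=p_1p_{x_{ij}}$.
\end{proof}

An unsolvable system also destroys uniqueness, one degree higher.

\begin{lem}\label{nonunique}
If some Cousin system over $\A$ with $|I|\le\kappa$ has no solution, then there is a unital partial action on $\A$ of a group $G$, with $|G|\le\kappa$, for which $\rho^2$ is not injective.
\end{lem}
\begin{proof}
\emph{Step 1: the action.} Enlarge the given system by adding the following disjoint pieces to $I$:
\begin{itemize}
\item a copy $\{i'\mid i\in I\}$ of $I$, with $\phi_{i'j'}=\phi_{ij}$;
\item for each $(i,j)\in I^2$, a pair of indices $r=r(i,j)$ and $s=s(i,j)$, with $\phi_{rs}=\phi_{sr}=\id_{e_{ij}}$.
\end{itemize}
Let all maps between different pieces be $0$, and let all new right-hand sides be $0$. This is again a Cousin system. Let $F$, $\af$ and $w$ be obtained from it by Lemma~\ref{realize}, and for $i,j\in I$ put
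\[
g_{ij}=x_{ij}x_{j'i'},\qquad h_{ij}=x_{r(i,j)s(i,j)}.
\]
Both elements belong to the subgroup $\{g\in F\mid\id_{e_{ij}}\le\af_g\}$.

Let $\tau$ be the automorphism of $F$ which sends each $y_{s(i,j)}$ to $y_{s(i,j)}g_{ij}$ and fixes the other basis elements. Then $\tau^{\pm1}(h_{ij})=h_{ij}g_{ij}^{\pm1}$. Consider an element $x=x_{kl}$, with $k,l$ in the enlarged index set. Either $\af_x=0$, or $\tau$ fixes $x$, or $x=h_{ij}^{\pm1}$ and $\af_x=\id_{e_{ij}}$. In each case $\af_x\le\af_{\tau^{\pm1}(x)}$. By Lemma~\ref{realize}(ii) the same inequalities hold for all elements of $F$, so that
\[
\af_{\tau(g)}=\af_g\qquad(g\in F).
\]
Let $G=F\rtimes\langle t\rangle$, where $t$ has infinite order and $tgt^{-1}=\tau(g)$. Then $\af_{gt^k}=\af_g$ defines a unital partial action of $G$. Since $\bt_t$ fixes $\A$ pointwise, its enveloping algebra $\B$ is also the enveloping algebra for $F$.

\emph{Step 2: the cocycle.} Let $t$ act on $Z^1(F,\M)$ and on $Z^1_{par}(F,\A)$ by
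\[
(tu)(g)=t\cdot u(\tau^{-1}g),\qquad(tw')(g)=w'(\tau^{-1}g).
\]
The restriction map commutes with these actions. Since $F$ is free, there is $u_1\in Z^1(F,\M)$ with
\[
u_1(y_{s(i,j)})=y_{r(i,j)}\cdot(tw-w)(h_{ij}),
\]
which vanishes at the other basis elements. The cocycles $\rho(u_1)$ and $tw-w$ agree at $h_{ij}$, hence at $h_{ij}^{-1}$. They both vanish at all the other $x_{kl}$. By Lemma~\ref{realize}(iii) they are equal.

Define $u_k\in Z^1(F,\M)$ for all $k\in\Z$ by the rule $u_{k+l}=u_k+t^ku_l$. Then $u_0=0$ and $\rho(u_k)=t^kw-w$. Put
\[
U(gt^k,ht^l)=g\cdot u_k(\tau^kh),\qquad\widehat w(gt^k)=w(g)\qquad(g,h\in F).
\]
The cocycle identity for $u_k$ gives
\[
(\dl U)(gt^k,ht^l,ft^m)=g\tau^k(h)\cdot(t^ku_l-u_{k+l}+u_k)(\tau^{k+l}f)=0,
\]
so $U\in Z^2(G,\M)$. Furthermore,
\[
\rho(U)(gt^k,ht^l)=\af_g\big(\rho(u_k)(\tau^kh)\big)=\af_g\big(w(h)-w(\tau^kh)\big)=(\dl\widehat w)(gt^k,ht^l),
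\]
where the last equality is \eqref{1-cocycle} for $w$ and the pair $(g,\tau^kh)$. Thus the class of $U$ lies in $\ker\rho^2$.

\emph{Step 3: the class is not zero.} Suppose that $U=\dl v$ with $v\in C^1(G,\M)$. Since $U$ vanishes on $F\times F$, we have $v|_F\in Z^1(F,\M)$. Also $w'=\widehat w-\rho(v)$ belongs to $Z^1_{par}(G,\A)$.

Fix $i,j\in I$ and put $e=e_{ij}$. By \eqref{1-cocycle}, the map $g\mapsto ew'(g)$ is a homomorphism from the subgroup $\{g\in G\mid\id_e\le\af_g\}$ to the additive group of $\A$. This subgroup contains $t$ and $h_{ij}$, and $g_{ij}=h_{ij}^{-1}th_{ij}t^{-1}$ is a commutator of its elements. Hence $ew'(g_{ij})=0$. Now apply \eqref{1-cocycle} to the product $x_{ij}=g_{ij}x_{i'j'}$ and multiply by $e$. We obtain $w'(x_{ij})=w'(x_{i'j'})$, that is,
\[
c_{ij}=\rho(v)(x_{ij})-\rho(v)(x_{i'j'})=\phi_{ij}(b_j-b_{j'})-e_{ij}(b_i-b_{i'}),
\]
where the elements $b_i$ and $b_{i'}$ come from Lemma~\ref{realize}(iv). So the original system has a solution, a contradiction.
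\end{proof}

To pass to higher degrees, extend a unital partial action of $G$ to $G\times\Z$ by $\af_{(g,k)}=\af_g$. The enveloping algebra is still $\B$, with $\Z$ acting trivially.

\begin{lem}\label{shift}
There are additive maps
\[
\sigma:C^n(G,\M)\to C^{n+1}(G\times\Z,\M),\qquad\pi:C^{n+1}(G\times\Z,\M)\to C^n(G,\M),
\]
and corresponding maps of partial cochains, which commute with $\dl$ and $\rho$ and satisfy $\pi\sigma=\id$. Consequently, for $n\ge1$, if $\rho^{n+1}$ is surjective (injective) for $G\times\Z$, then $\rho^n$ is surjective (injective) for $G$.
\end{lem}
\begin{proof}
On homogeneous cochains put
\begin{align*}
(\sigma f)((z_0,k_0),\dots,(z_{n+1},k_{n+1}))&=(k_{n+1}-k_n)f(z_0,\dots,z_n)
\end{align*}
and
\[
(\pi f)(z_0,\dots,z_n)=\sum_{r=0}^n(-1)^{n-r}f((z_0,0),\dots,(z_r,0),(z_r,1),\dots,(z_n,1)).
\]
The map $\sigma$ is inflation followed by the cup product with the $1$-cocycle $G\times\Z\to\Z$, so it commutes with $\dl$. The map $\pi$ is, up to sign, the prism operator. Hence
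\[
(\dl\pi f-\pi\dl f)(z_0,z_1,\dots)=\pm\big(f((z_0,1),(z_1,1),\dots)-f((z_0,0),(z_1,0),\dots)\big),
\]
which is zero because $\Z$ acts trivially. Only the term $r=n$ survives in $\pi\sigma f$, and it equals $f$. Both maps preserve $\ker\rho=\{f\mid p_zf(z)=0\text{ for all }z\}$, so they descend to partial cochains. Thus $\rho^n$ for $G$ is a retract of $\rho^{n+1}$ for $G\times\Z$.
\end{proof}

\subsection{The criterion for existence and uniqueness}

\begin{thrm}\label{main}
Let $\A$ be an arbitrary unital algebra and $\kappa$ an infinite cardinal. Fix integers $k\ge1$ and $l\ge2$. The following are equivalent, where {\rm(ii)--(iv)} are required for every unital partial action on $\A$ of every group $G$ with $|G|\le\kappa$.
\begin{enumerate}
\item $\A$ has the $\kappa$-Cousin property.
\item $\rho^n:H^n(G,\M(\B))\to H^n_{par}(G,\A)$ is an isomorphism for all $n\ge0$.
\item Every cocycle in $Z^k_{par}(G,\A)$ has a globalization.
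\item Any two globalizations of a cocycle in $Z^l_{par}(G,\A)$ are cohomologous.
\end{enumerate}
In particular, each of {\rm(ii)--(iv)} holds for all groups if and only if $\A$ has the Cousin property.
\end{thrm}
\begin{proof}
Lemma~\ref{acyclic} and Proposition~\ref{comparison} show that (i) implies (ii), and (ii) clearly implies (iii) and (iv).

Suppose that (i) fails. By Lemma~\ref{realize}, $\rho^1$ is not surjective for some action of a free group $F$ with $|F|\le\kappa$. By Lemma~\ref{shift}, $\rho^k$ is not surjective for $F\times\Z^{k-1}$, so (iii) fails. In the same way, if $G$ is the group of Lemma~\ref{nonunique}, then $\rho^l$ is not injective for $G\times\Z^{l-2}$, so (iv) fails.
\end{proof}

The bounds $k\ge1$ and $l\ge2$ cannot be lowered, since by Proposition~\ref{comparison} the remaining cases of (iii) and (iv) hold for every algebra. Combining the theorem with Proposition~\ref{flabby-cousin}, we obtain the following.

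\begin{cor}\label{suff}
If $\A$ is $\kappa$-flabby and $|G|\le\kappa$, then all $\rho^n$ are isomorphisms. This applies to any algebra when $G$ is countable. It applies to any group when $\A$ is flabby, for instance when $\A$ is a product of blocks or a right self-injective ring.
\end{cor}

\begin{cor}\label{small}
Suppose that $|\A|<2^{\aleph_0}$, or that $\A$ is a real or complex normed algebra. Then each of the conditions {\rm(ii)--(iv)} of Theorem~\ref{main} holds for all groups if and only if $\A$ is a finite product of blocks.
\end{cor}
\begin{proof}
Sufficiency follows from Corollary~\ref{suff}. If $\A$ is not a finite product of blocks, it contains an infinite sequence $(e_n)$ of non-zero orthogonal central idempotents. If it also has the Cousin property, then $\A\to\prod e_n\A$ is surjective by Proposition~\ref{cousin-countable}. Hence $|\A|\ge2^{\aleph_0}$. Moreover, some $a\in\A$ satisfies $e_na=ne_n$ for all $n$, which in a normed algebra would give $\|a\|\ge n$ for all $n$.
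\end{proof}

\subsection{Extension of a globalization from a subgroup}

Let $H$ be a subgroup of $G$. The enveloping algebra of $\af|_H$ is the ideal $\B_H=\sum_{h\in H}p_h\B$ of $\B$. For $u\in C^n(G,\M(\B))$, denote by $u|_H\in C^n(H,\M(\B_H))$ the cochain obtained by restricting the arguments to $H$ and the values, as multipliers, to $\B_H$. If $u$ is a globalization of $w$, then $u|_H$ is a globalization of $w|_H$.

\begin{thrm}\label{relative}
Let $\A$ be an arbitrary unital algebra, and fix $n\ge1$. The following are equivalent.
\begin{enumerate}
\item $\A$ is flabby.
\item For every unital partial action of a group $G$ on $\A$, every subgroup $H$ of $G$ and every $w\in Z^n_{par}(G,\A)$, each globalization of $w|_H$ is of the form $u|_H$ for some globalization $u$ of $w$.
\end{enumerate}
\end{thrm}
\begin{proof}
Assume (i). We first show that $\M(\B)\to\M(\B_H)$ is surjective. Let $b_h\in p_h\B$, $h\in S$, be a compatible family, where $S\sst G$, and let $g\notin S$. The elements $p_gb_h$ form a compatible family in the flabby algebra $p_g\B\cong\A$. An element $b_g$ which glues them extends the given family to $S\cup\{g\}$. By transfinite recursion, a compatible family indexed by $H$ extends to $G$.

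Write $\rho_G$ and $\rho_H$ for the two restriction maps. Every $v'\in\ker\rho_H$ is of the form $v|_H$ with $v\in\ker\rho_G$: lift the values of $v'$, and put $v=0$ on the tuples which do not lie in $H$. Moreover, the complex $\ker\rho_H$ is exact, because $\rho_H$ is a surjective quasi-isomorphism by Corollary~\ref{suff}.

Let $u'$ be a globalization of $w|_H$, and let $u_0$ be a globalization of $w$, which exists by the same corollary. Then $u'-u_0|_H$ is a cocycle in $\ker\rho_H$. So it equals $\dl(v|_H)$ for some $v\in\ker\rho_G$, and $u=u_0+\dl v$ is as required.

Conversely, assume (ii), and let $a_i\in e_i\A$, $i\in I$, be compatible. Add a new index $o$, and for distinct $i,j\in I$ put
\[
\phi_{ij}=\id_{e_ie_j},\qquad c_{ij}=0,\qquad\phi_{io}=\phi_{oi}=\id_{e_i},\qquad c_{io}=-c_{oi}=a_i.
\]
Condition \eqref{C1} is clear. A finite subsystem is solved by taking $b_i=0$ for $i\in I$ and letting $b_o$ glue the $a_i$ involved. So this is a Cousin system. Take $F$ and $w$ from Lemma~\ref{realize}, and let $H$ be generated by $\{y_i\}_{i\in I}$. By part (iii) of that lemma, $w|_H=0$.

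The maps of Lemma~\ref{shift} commute with the restrictions to $H$ and $H\times\Z$. Hence the $n$-cocycle $\sigma^{n-1}w$ of $F\times\Z^{n-1}$ vanishes on $H\times\Z^{n-1}$. By (ii) it has a globalization $u$ whose restriction to this subgroup is zero. Then $v=\pi^{n-1}u$ is a globalization of $w$ with $v|_H=0$. The solution given by Lemma~\ref{realize}(iv) therefore has $b_i=0$ for all $i\in I$, and \eqref{solution} yields $e_ib_o=a_i$.
\end{proof}

\section{The Cousin property and flabbiness}\label{sec:examples}

\subsection{The construction of $\A_\lb$}

Let $K$ be a field and $\lb$ an infinite cardinal. Let $D_\lb$ be the algebra of the functions $\lb\to K$ which are constant outside a set of cardinality less than $\lb$. Choose a polynomial algebra mapping onto it, namely $R_\lb=K[T_d\mid d\in D_\lb]$ with the homomorphism $\mathrm{ev}:T_d\mapsto d$. Define
\[
\A_\lb=\{(d,r)\in D_\lb\times R_\lb\mid d-\mathrm{ev}(r)\text{ has finite support}\}.
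\]
This is a commutative reduced algebra which projects onto $D_\lb$. For $a=(d,r)$ and $\xi\in\lb$ we write $a(\xi)=d(\xi)$. Let $\ve_\xi=(d_\xi,0)$, where $d_\xi$ is the characteristic function of $\{\xi\}$. Then $a\ve_\xi=a(\xi)\ve_\xi$.

Since $R_\lb$ is a domain, for each idempotent $e\in\A_\lb$ either $e$ or $1-e$ is a finite sum of the $\ve_\xi$. We call $e$ \emph{finite} or \emph{cofinite}, accordingly. Thus $e$ is finite if and only if $\dim_Ke\A_\lb<\infty$, and the $\ve_\xi$ are precisely the primitive idempotents.

\begin{lem}\label{A-flabby}
A compatible family in $\A_\lb$ can be glued if one of its idempotents is cofinite. The algebra $\A_\lb$ is $\lb$-flabby, but not flabby.
\end{lem}
\begin{proof}
If some $e_i$ is cofinite, then $\sum e_j\A_\lb$ is generated by finitely many $e_j$, and the first assertion follows. If all the $e_i$ are finite, a compatible family just prescribes the values $a(\xi)$ on the union of their supports. When there are fewer than $\lb$ idempotents, this union has cardinality less than $\lb$, and the prescribed function extends by zero to an element of $D_\lb$. On the other hand, if $d\in K^\lb\setminus D_\lb$, then the family $(d(\xi)\ve_\xi)_{\xi\in\lb}$ cannot be glued.
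\end{proof}

Denote by $\mathrm{ED}(\lb)$ the following statement: for every family $(Z_i)$ of sets of cardinality $\lb$ with finite pairwise intersections there are $Y_i\sst Z_i$, with $|Y_i|<\lb$, such that the sets $Z_i\setminus Y_i$ are pairwise disjoint.

\begin{lem}\label{ED-cousin}
If $\mathrm{ED}(\lb)$ holds, then $\A_\lb$ has the Cousin property.
\end{lem}
\begin{proof}
Consider a Cousin system over $\A_\lb$. The relation ``$e_{ij}$ is cofinite'' is an equivalence on $I$, since $e_{ij}\A_\lb\cong e_{ji}\A_\lb$ and $\phi_{ij}(e_{jk})=e_{ij}e_{ik}$. By Lemmas~\ref{step} and~\ref{A-flabby}, a solution on a set of representatives extends recursively to $I$. So we may assume that $e_{ij}$ is finite for all $i\ne j$.

On $I\times\lb$ put $(i,\xi)\sim(j,\eta)$ if $\phi_{ij}(\ve_\eta)=\ve_\xi$. Each $\phi_{ij}$ sends a primitive idempotent to zero or to a primitive idempotent, so \eqref{C1} shows that this is an equivalence. Let $Z_i$ be the set of classes $[i,\xi]$, $\xi\in\lb$. These classes are distinct, so $|Z_i|=\lb$. Also $[i,\xi]\in Z_j$ if and only if $\ve_\xi\in e_{ij}\A_\lb$, so $Z_i\cap Z_j$ is finite for $i\ne j$.

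For $a\in\A_\lb$ define $a^{(i)}:Z_i\to K$ by $a^{(i)}([i,\xi])=a(\xi)$. By $K$-linearity,
\begin{equation}\label{values}
\phi_{ij}(a)^{(i)}=a^{(j)}\quad\text{on }Z_i\cap Z_j.
\end{equation}
Put $\gamma_{ij}=c_{ij}^{(i)}$. Then \eqref{C2} gives $\gamma_{jk}=\gamma_{ik}-\gamma_{ij}$ on $Z_i\cap Z_j\cap Z_k$. For each class $z$ choose $i(z)$ with $z\in Z_{i(z)}$, and define $t_j:Z_j\to K$ by $t_j(z)=\gamma_{i(z)j}(z)$. It follows that $\gamma_{ij}=t_j-t_i$ on $Z_i\cap Z_j$.

Take $Y_i$ as in $\mathrm{ED}(\lb)$, and let $h:\bigcup Z_i\to K$ agree with $t_i$ on $Z_i\setminus Y_i$ for every $i$. The function $t_i-h$ on $Z_i$ vanishes outside $Y_i$, so it equals $b_i^{(i)}$ for some $b_i\in\A_\lb$. For $i\ne j$, an element $a\in e_{ij}\A_\lb$ is determined by the values of $a^{(i)}$ on $Z_i\cap Z_j$. By \eqref{values}, these values are $t_j-t_i$ for both sides of \eqref{solution}. Hence $(b_i)$ is a solution.
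\end{proof}

\begin{lem}\label{uniformize}
Suppose that $\A=\A_{\lb_1}\times\dots\times\A_{\lb_m}$ has the $\kappa$-Cousin property. Let $(Z_i)_{i\in I}$, $|I|\le\kappa$, be sets with finite pairwise intersections and $|Z_i|\in\{\lb_1,\dots,\lb_m\}$. Then for any functions $t_i:Z_i\to K$ there is $h:\bigcup Z_i\to K$ such that each $t_i-h$ is constant on $Z_i$ outside a set of cardinality less than $|Z_i|$.
\end{lem}
\begin{proof}
For each $i$, enumerate the primitive idempotents of a factor $\A_{|Z_i|}$ of $\A$ as $\ve_{i,z}$, $z\in Z_i$. Define $a^{(i)}:Z_i\to K$ by $a\ve_{i,z}=a^{(i)}(z)\ve_{i,z}$. For $i\ne j$ put
\[
\phi_{ij}(a)=\sum_{z\in Z_i\cap Z_j}a^{(j)}(z)\ve_{i,z},\qquad c_{ij}=\sum_{z\in Z_i\cap Z_j}(t_j(z)-t_i(z))\ve_{i,z}.
\]
For $i\ne j\ne k$, both sides of the second equality in \eqref{C1} are the sum of $a^{(k)}(z)\ve_{i,z}$ over $Z_i\cap Z_j\cap Z_k$. The equations \eqref{solution} say that the functions $t_i-b_i^{(i)}$ agree on the intersections. Each finite subsystem is solvable, since $b_i^{(i)}$ can be made equal to $t_i$ on any finite set. Hence there is a solution, and the functions $t_i-b_i^{(i)}$ combine to give $h$.
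\end{proof}

\subsection{Counterexamples and independence}

We use three results from set theory.
\begin{itemize}
\item[(S1)] $\mathrm{ED}(\lb)$ holds for every regular cardinal $\lb>\beth_\omega$. This is a special case of results of Kojman \cite[Section 4]{Ko}, proved in ZFC from Shelah's revised GCH theorem \cite{Sh}.
\item[(S2)] If $V=L$, then $\mathrm{ED}(\aleph_1)$ holds. See Hajnal, Juh\'asz and Shelah \cite{HJS}, and also \cite[Part III]{HJSS}.
\item[(S3)] If ZFC is consistent, then it is consistent that there are $\aleph_2$ uncountable subsets of $\omega_1$ with finite pairwise intersections. This is due to Baumgartner \cite{Ba}.
\end{itemize}
In (S3) we may also require $2^{\aleph_1}=\aleph_2$. Indeed, collapsing $2^{\aleph_1}$ to $\aleph_2$ with conditions of size at most $\aleph_1$ adds no $\omega_1$-sequences of ordinals, and so preserves $\aleph_1$, $\aleph_2$ and the family.

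\begin{thrm}\label{examples}
\leavevmode
\begin{enumerate}
\item For every infinite cardinal $\lb$, the algebra $\A_\lb\times\A_{\lb^+}$ is $\lb$-flabby, but does not have the $\lb^+$-Cousin property.
\item For every regular $\lb>\beth_\omega$, the algebras $\A_\lb$ and $\A_{\lb^+}$ have the Cousin property. Neither of them is flabby, and their product does not have the Cousin property.
\item Let $K=\mathbb F_2$. If ZFC is consistent, then the statement that $\A_{\aleph_1}$ has the Cousin property is independent of ZFC.
\end{enumerate}
\end{thrm}
\begin{proof}
(i) The product is $\lb$-flabby by Lemma~\ref{A-flabby}. Suppose that it has the $\lb^+$-Cousin property. We apply Lemma~\ref{uniformize} to the rows $\{\xi\}\times\lb^+$ and the columns $\lb\times\{\eta\}$ of $\lb\times\lb^+$. Fix $d\in K^\lb\setminus D_\lb$. Prescribe the function $0$ on all rows and on $\lb^+$ of the columns, and the function $d$ on the remaining columns, of which we leave $\lb^+$.

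On the row $\xi$, the resulting function $h$ equals a constant $k(\xi)$ outside at most $\lb$ points. Since there are $\lb$ rows, $h$ coincides with the function $k:\lb\to K$ on all but at most $\lb$ columns. Among these columns there are some of each kind. Hence $k\in D_\lb$ and $d-k\in D_\lb$, which contradicts the choice of $d$.

(ii) This follows from (S1), Lemmas~\ref{ED-cousin} and~\ref{A-flabby}, and (i).

(iii) If $V=L$, the algebra has the Cousin property by (S2) and Lemma~\ref{ED-cousin}. Now assume that $2^{\aleph_1}=\aleph_2$ and that $(Z_i)_{i<\omega_2}$ is a family as in (S3). Choose functions $d_i:Z_i\to\mathbb F_2$ which take both values uncountably often. Suppose that $\A_{\aleph_1}$ has the Cousin property. For each $\chi:\omega_2\to\mathbb F_2$, Lemma~\ref{uniformize} with $t_i=\chi(i)d_i$ gives a function $h_\chi$ on $\bigcup Z_i\sst\omega_1$. If $\chi(i)\ne\chi'(i)$, then $h_\chi\ne h_{\chi'}$, since otherwise $d_i$ would be constant outside a countable set. Therefore $2^{\aleph_2}\le2^{\aleph_1}=\aleph_2$, which is impossible.
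\end{proof}

By Theorem~\ref{main}, these statements translate as follows.

\begin{cor}
For no infinite $\kappa$ can the bound $|G|\le\kappa$ in Corollary~\ref{suff} be raised to $\kappa^+$. The class of algebras for which all $\rho^n$ are isomorphisms, for all unital partial actions of all groups, strictly contains the flabby algebras and is not closed under finite direct products. For $K=\mathbb F_2$, whether $\A_{\aleph_1}$ belongs to this class is independent of ZFC, provided that ZFC is consistent.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AAR} E. R. Alvares, M. M. Alves and M. J. Redondo, Cohomology of partial smash products, \emph{J. Algebra} 482 (2017), 204--223.

\bibitem{Ao} K. Aoki, On cohomology of locally profinite sets, arXiv:2411.05995.

\bibitem{Ba} J. E. Baumgartner, Almost-disjoint sets, the dense set problem and the partition calculus, \emph{Ann. Math. Logic} 9 (1976), 401--439.

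\bibitem{DE} M. Dokuchaev and R. Exel, Associativity of crossed products by partial actions, enveloping actions and partial representations, \emph{Trans. Amer. Math. Soc.} 357 (2005), 1931--1952.

\bibitem{DES} M. Dokuchaev, R. Exel and J. J. Sim\'on, Globalization of twisted partial actions, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4137--4160.

\bibitem{DK} M. Dokuchaev and M. Khrypchenko, Partial cohomology of groups, \emph{J. Algebra} 427 (2015), 142--182.

\bibitem{DKS1} M. Dokuchaev, M. Khrypchenko and J. J. Sim\'on, Globalization of partial cohomology of groups, arXiv:1706.02546.

\bibitem{DKS2} M. Dokuchaev, M. Khrypchenko and J. J. Sim\'on, Globalization of group cohomology in the sense of Alvares-Alves-Redondo, arXiv:1904.07300.

\bibitem{E} R. Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

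\bibitem{HJS} A. Hajnal, I. Juh\'asz and S. Shelah, Splitting strongly almost disjoint families, \emph{Trans. Amer. Math. Soc.} 295 (1986), 369--387.

\bibitem{HJSS} A. Hajnal, I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, Conflict free colorings of (strongly) almost disjoint set-systems, \emph{Acta Math. Hungar.} 131 (2011), 230--274.

\bibitem{J} E. Jerez, On the homology of partial group representations, arXiv:2404.14650.

\bibitem{KL} J. Kellendonk and M. V. Lawson, Partial actions of groups, \emph{Internat. J. Algebra Comput.} 14 (2004), 87--114.

\bibitem{Ko} M. Kojman, Splitting families of sets in ZFC, \emph{Adv. Math.} 269 (2015), 707--725.

\bibitem{P} R. S. Pierce, \emph{Modules over commutative regular rings}, Mem. Amer. Math. Soc. 70, 1967.

\bibitem{Sh} S. Shelah, The generalized continuum hypothesis revisited, \emph{Israel J. Math.} 116 (2000), 285--321.

\bibitem{W} R. Wiegand, Sheaf cohomology of locally compact totally disconnected spaces, \emph{Proc. Amer. Math. Soc.} 20 (1969), 533--538.

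\end{thebibliography}

\end{document}
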